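# Hausdorff limits of external rays: the complete list

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Zakeri showed that a Hausdorff limit of periodic external rays, along a convergent sequence of polynomials with connected Julia sets, is an arc decorated with earrings. We prove that every earring has one loop or infinitely many, as they expected, and we decide when infinite earrings occur from the multiplier of the landing point. We then sharpen their bound on the complexity of the limit and show that every configuration allowed by the new bound is realized by fixed rays. No genericity or non-degeneracy is assumed.

## 1. Introduction

Let $\mathscr C(d)$ be the set of monic polynomials of degree $d\ge2$ with connected Julia set, and let $P_n\to P$ in $\mathscr C(d)$. Take an angle $\theta$ of period $q$ under multiplication by $d$, and write $f_n=P_n^{\circ q}$, $f=P^{\circ q}$. Let $R_n,R$ be the external rays of $P_n,P$ at angle $\theta$, with landing points $\zeta_n,\zeta$. Assume that $\zeta_n\to\zeta_\infty$ and that $\overline{R_n}\to\mathscr L$ in the Hausdorff metric on $\hat{\mathbb C}$.

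Petersen and Zakeri [PZ1, Theorems A and B] describe $\mathscr L$ as follows. It consists of $\infty$, finitely many fixed points $w_0=\zeta,w_1,\dots,w_N=\zeta_\infty$ of $f$ in the Julia set, and disjoint $f$-invariant analytic arcs, the ***$\mathscr L$-arcs***. One of these is $R$. Each other arc $\gamma$ lies in a parabolic basin, that is, a component of the immediate basin of a parabolic point. The dynamics orients it from a point $w^-(\gamma)$ to a point $w^+(\gamma)$. There is one ***heteroclinic*** arc from $w_j$ to $w_{j-1}$ for each $1\le j\le N$. The remaining arcs are ***homoclinic*** loops, and they fall into finitely many maximal nested families called ***earrings***. An infinite earring is ***Hawaiian***. If the earrings occupy $M^\#$ cycles of basins, then [PZ1, Theorem C]

$$2N+M^\#\le d-1. \tag{1.1}$$

This leaves open which of these continua occur. In particular, [PZ1, Remark 3.8] predicts, without proof, that no earring has a finite number of loops greater than one.

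Later work has mainly asked when $\mathscr L=\overline R$. Petersen and Zakeri [PZ2] prove this equality for non-tangential perturbations of a non-degenerate parabolic point. Wang [W] relates it to horocyclic convergence of multipliers. He obtains an equivalence when the parabolic point splits into non-parabolic points of which exactly one is attracting, or exactly one is repelling. For quadratic polynomials, Kapiamba [K] and Lomonaco and Petersen [LP] describe limit rays by means of Lavaurs maps. The results below concern arbitrary sequences in any degree.

**Theorem A** (One loop or infinitely many). *In order of decreasing potential, the $\mathscr L$-arcs form a finite or infinite sequence $\gamma_0=R,\gamma_1,\gamma_2,\dots$ with $w^+(\gamma_{i+1})=w^-(\gamma_i)$. There are integers $\ell,h\ge0$ with the following properties.*

1. *Each of $\gamma_1,\dots,\gamma_\ell$ is the only $\mathscr L$-arc in its cycle of basins.*
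2. *If $h=0$, the sequence ends with $\gamma_\ell$.*
3. *If $h\ge1$, the arcs $\gamma_i$ with $i>\ell$ are loops based at $\zeta_\infty$. They have the same orientation and their diameters tend to $0$. They form $h$ Hawaiian earrings, and $\gamma_{i+h}$ is the loop immediately inside $\gamma_i$. If these earrings occupy $h^\#$ cycles of basins, then $h/h^\#$ is a divisor of $q$.*

*In particular, every earring has either one loop or infinitely many.*

For two earrings, the interlacing in part 3 is stated without proof in [PZ1, §5.5].

Hawaiian earrings are detected by the single multiplier $\lambda_n=f_n'(\zeta_n)$, however many other fixed points collide with $\zeta_n$. When $\zeta_\infty$ is parabolic we have $\lambda_n\to1$. We then put $\rho_n=\operatorname{Re}(1/\operatorname{Log}\lambda_n)$, with $\rho_n=+\infty$ if $\lambda_n=1$.

**Theorem B** (The multiplier criterion). *Suppose $\zeta_\infty$ is parabolic. Then $\rho=\lim\rho_n$ exists in $[0,+\infty]$, and $\mathscr L$ contains a Hawaiian earring if and only if $\rho<+\infty$. In that case let $\eta_1,\eta_2,\dots$ be the successive loops of any Hawaiian earring, and let $\Phi$ be an attracting Fatou coordinate of $f$ on its basin. Then*

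$$\max_{\eta_{j+1}}|\operatorname{Im}\Phi|-\max_{\eta_j}|\operatorname{Im}\Phi|\longrightarrow2\pi\rho .$$

Let $m_j$ be the number of one-loop earrings at $w_j$, and put $h^\#=0$ if $h=0$. We call $(m_0,\dots,m_N;h^\#)$ the ***type*** of $\mathscr L$. For fixed rays $h^\#=h$, so the type determines $\mathscr L$ up to homeomorphism.

**Theorem C** (The sharp bound). *The type of $\mathscr L$ satisfies*

$$2N+m_0+\dots+m_N+\max\{h^\#,\min\{1,m_N\}\}\le d-1. \tag{1.2}$$

**Theorem D** (Realization). *Every tuple of non-negative integers satisfying (1.2) is the type of a Hausdorff limit of rays at angle $0$ along a convergent sequence in $\mathscr C(d)$.*

So (1.2) lists exactly the types that occur in degree $d$. For cubics there are six:

$$(0;0),\quad(0;1),\quad(0;2),\quad(1;0),\quad(1;1),\quad(0,0;0).$$

The type $(2;0)$ is allowed by (1.1) but does not occur. The examples showing optimality in [PZ1] are the extreme types $(0;d-1)$ and $(0,\dots,0;0)$ with $d=2N+1$. We do not determine which types occur for a prescribed period $q>1$.

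The main tool is Lemma 3.3: the passage of the rays near a parabolic point is, in the limit, a translation in Fatou coordinates. It is a form of the theorem of Lavaurs [La], which Oudkerk [O] extended to well-behaved perturbations of multiple parabolic points. We prove it along the ray for every perturbation, using the classical device of summing cross-ratio distortions against an area bound. The chord diagram in §4 is related to Oudkerk's gate structures and to the trees in [W].

For Theorem D we glue polynomial vector fields from flat pieces, following Douady, Estrada and Sentenac [DES] and Branner and Dias [BD]. The comparison of near-parabolic maps with such fields goes back to Douady and is developed in [O] and [BT]. The correction term in Lemma 7.3 is the first-order term of Buff's form, described in [PZ2].

## 2. Background material

We write $\mathbb D(w,\varepsilon)$ for an open round disk, and $\Delta_\gamma$ for the Jordan domain bounded by a homoclinic $\gamma$. For basic dynamics see [M].

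### 2.1. Arcs and their times

Let $\phi_n(t)$ be the point of $R_n$ at potential $d^{qt}$, so that $f_n(\phi_n(t))=\phi_n(t+1)$. Through the Böttcher coordinate, $\phi_n$ extends to a holomorphic map from the strip

$$S=\{|\operatorname{Im}t|<\pi/(2q\log d)\}$$

into the basin of infinity. It is univalent on $S\cap\{\operatorname{Re}t<0\}$.

Besides the description in §1, we use the following facts from [PZ1]. We first pass to a diagonal subsequence, which does not change $\mathscr L$.

**(L1)** [Remark 3.4, §4.1] Each arc $\gamma$ has a sequence of integers $t_n(\gamma)$, its ***time***, and a parametrization by $\mathbb R$ such that $\phi_n(t_n(\gamma)+t)\to\gamma(t)$ locally uniformly. If $\phi_n(s_n)$ tends to a point of $\gamma$ along a subsequence, then $s_n-t_n(\gamma)$ is bounded along it. The times of distinct arcs differ by a sequence tending to $\pm\infty$. We say that $\eta$ comes ***after*** $\gamma$ if $t_n(\gamma)-t_n(\eta)\to+\infty$.

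**(L2)** [Theorem 3.7 and the comment following it, Corollary 5.6] The loops of an earring form a sequence starting with the outermost one, and inner loops come after outer ones. Hence every non-empty set of arcs has a first element, and every arc that is not the last has a ***next*** arc.

**(L3)** [§6.1, Basic Structure Lemma] The points $w_j$ lie in distinct cycles of $P$. Every basin that meets $\mathscr L$ has period exactly $q$. The arcs of the $q$ sets $P^{\circ s}(\mathscr L)$, $0\le s<q$, are pairwise disjoint. A cycle of basins containing a heteroclinic contains at least two critical points of $P$, counted with multiplicity.

A time may be shifted by a constant integer, at the cost of translating the parameter. After a further diagonal extraction, every integer linear combination of times is eventually constant or tends to $\pm\infty$.

The set $P^{\circ s}(\mathscr L)$ is the limit of the rays $P_n^{\circ s}\circ\phi_n$. Its arcs are the $P^{\circ s}(\gamma)$, with the same times. Everything in §2 and §3 applies to these rays too.

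### 2.2. Fatou coordinates

By the Snail Lemma, each $w_j$ is repelling or has multiplier $1$ under $f$. For each attracting or repelling direction $v$ at a parabolic point, fix a Fatou coordinate $\Phi_v$ on the corresponding petal.

An arc leaving a parabolic point does so along a repelling direction $r(\gamma)$. An arc in a basin arrives along an attracting direction $a(\gamma)$. For large integers $j$ put

$$\gamma^{\rm out}(t)=\Phi_{r(\gamma)}(\gamma(t-j))+j,\qquad\gamma^{\rm in}(t)=\Phi_{a(\gamma)}(\gamma(t+j))-j .$$

These are simple curves that commute with the unit translation. For $z$ not fixed, put

$$\xi(y,z)=\frac{y-z}{f(z)-z},\qquad\xi_n(y,z)=\frac{y-z}{f_n(z)-z}.$$

**(F1)** If $z$ tends to a parabolic point along $v$ and $\xi(y,z)$ stays bounded, then $y$ also tends to that point along $v$. Since $\Phi_v'(z)(f(z)-z)\to1$ in a sector around $v$, arcs with a common repelling, respectively attracting, direction satisfy, as $j\to+\infty$,

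$$\xi(\eta(t-j),\gamma(-j))\to\eta^{\rm out}(t)-\gamma^{\rm out}(0),\qquad\xi(\eta(t+j),\gamma(j))\to\eta^{\rm in}(t)-\gamma^{\rm in}(0).$$

**(F2)** The two directions of a homoclinic $\gamma$ are adjacent, and at its base point $\Delta_\gamma$ is asymptotic to the sector between them [PZ1, §3.2]. Call $\gamma$ ***positive*** if $\Delta_\gamma$ is on its left. For such a $\gamma$ and an arc $\eta$ disjoint from it, the following are therefore equivalent:

- $\eta\subset\Delta_\gamma$;
- $a(\eta)=a(\gamma)$ and $\eta^{\rm in}$ lies above $\gamma^{\rm in}$;
- $r(\eta)=r(\gamma)$ and $\eta^{\rm out}$ lies above $\gamma^{\rm out}$.

When they hold, $\eta$ is a positive homoclinic. Negative loops are symmetric.

**(F3)** For the $\mathscr L$-arcs in one basin, the curves $\gamma^{\rm in}$ extend to univalent maps of $S$ with disjoint images [PZ1, Lemma 3.5].

**(F4)** Let $r,a$ be the directions of a positive loop at $w$. The map $\Phi_a^{-1}$ extends to a half-plane $\{\operatorname{Im}Z>H\}$ and maps it onto an invariant domain between $r$ and $a$. As $\operatorname{Im}Z\to+\infty$, we have $\Phi_a^{-1}(Z)\to w$, and $\Phi_r(\Phi_a^{-1}(Z))-Z$ tends to a constant. These are the standard properties of horn maps [S].

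## 3. Passing a parabolic point

**Lemma 3.1.** *Let $\gamma$ be an arc, $w=w^-(\gamma)$, and let $\varepsilon$ be so small that $w$ is the only fixed point of $f$ in $\overline{\mathbb D}(w,\varepsilon)$. Let $t_n'$ be the time of an arc after $\gamma$, or $t_n'=-\infty$. Suppose all arcs with times strictly between $t_n'$ and $t_n(\gamma)$ lie in $\mathbb D(w,\varepsilon/2)$. Then there is a $T$ such that, for large $n$,*

$$\phi_n([t_n'+T,\ t_n(\gamma)-T])\subset\mathbb D(w,\varepsilon).$$

*Proof.* The point $\phi_n(t_n(\gamma)-T)$ is in the disk for large $T$ and then large $n$. So if the claim fails, along a subsequence there are $s_n$ with $|\phi_n(s_n)-w|=\varepsilon$, $s_n-t_n'\to\infty$ and $t_n(\gamma)-s_n\to\infty$. An accumulation point of $\phi_n(s_n)$ is not fixed, so it lies on an arc. By (L1) the time of this arc is strictly between the given ones, which contradicts the hypothesis. ∎

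In particular, the next arc after $\gamma$ ends at $w^-(\gamma)$. If $\gamma$ is the last arc, then $w^-(\gamma)=\zeta_\infty$.

For the rest of this section $w$ is a fixed point of $f$ with multiplier $1$, and $f_n^{-1}$ is the local inverse near $w$. If $\phi_n(t)\in\mathbb D(w,\varepsilon)$ and $n$ is large, then $|\phi_n(t\pm1)-\phi_n(t)|=O(\varepsilon)$. This follows from Koebe's theorem, since $\phi_n$ omits a fixed point of $f_n$ that tends to $w$. Hence, near $w$, the map $f_n^{-1}$ moves points along the rays.

**Lemma 3.2** (Shadowing). *Given $M\ge1$ and $\delta>0$, there is an $\varepsilon>0$ such that the following holds for all large $n$. Suppose $\phi_n$ maps an interval $I$ into $\mathbb D(w,\varepsilon)$, that $t\in I$, and that $|\xi_n(y,\phi_n(t))|\le M$. Then for every integer $j$ with $t+j\in I$, the point $f_n^{\circ j}(y)$ is defined and*

$$\big|\xi_n(f_n^{\circ j}(y),\phi_n(t+j))-\xi_n(y,\phi_n(t))\big|\le\delta .$$

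*Proof.* Put $z_j=\phi_n(t+j)$, $y_j=f_n^{\circ j}(y)$ and $\xi_j=\xi_n(y_j,z_j)$. We may assume $\xi_0\ne0$. The constants below depend only on $M$ and $f$.

The images under $\phi_n$ of small disks of fixed radius about the points $t+j$ are disjoint. By Koebe's theorem they contain the disks $\mathbb D(z_j,c|z_{j+1}-z_j|)$. These lie within $O(\varepsilon)$ of $w$, so comparing areas gives

$$\sum_{t+j\in I}|z_{j+1}-z_j|^2=O(\varepsilon^2). \tag{3.1}$$

Consider the cross-ratios

$$X_j=\frac{(y_j-z_j)(y_{j+1}-z_{j+1})}{(y_{j+1}-y_j)(z_{j+1}-z_j)} .$$

As long as $|\xi_j|\le2M$, all the points involved, and their neighbors in the two orbits, lie within $O(\varepsilon)$ of $w$. There $f_n'=1+O(\varepsilon)$. Hence

$$X_j=\xi_j^2(1+O(\varepsilon)),\qquad\xi_{j\pm1}=\xi_j(1+O(\varepsilon)). \tag{3.2}$$

The symmetric function $H(x,y)=\log\frac{f_n(x)-f_n(y)}{x-y}$ is holomorphic near $(w,w)$, with derivatives bounded independently of $n$. We have

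$$\log\frac{X_{j+1}}{X_j}=H(y_j,z_j)-H(y_j,y_{j+1})-H(z_{j+1},z_j)+H(z_{j+1},y_{j+1}).$$

This mixed difference is $O(|y_j-z_{j+1}|\,|z_j-y_{j+1}|)=O(|z_{j+1}-z_j|^2)$. By (3.1), $X_j/X_0=1+O(\varepsilon^2)$.

Now (3.2) gives $(\xi_j/\xi_0)^2=1+O(\varepsilon)$, and it prevents $\xi_j/\xi_0$ from jumping to a neighborhood of $-1$. So $\xi_j/\xi_0=1+O(\varepsilon)$, with a constant independent of $j$. For small $\varepsilon$ this preserves the bound $|\xi_j|\le2M$. Induction on $|j|$, in either direction, completes the proof. ∎

**Lemma 3.3** (Transit). *Let $\gamma'$ be the next arc after $\gamma$. Put $k_n=t_n(\gamma)-t_n(\gamma')$ and $\sigma=(\gamma')^{\rm in}(0)-\gamma^{\rm out}(0)$. In what follows, $\eta$ and $\eta'$ are arcs of any one of the sets $P^{\circ s}(\mathscr L)$.*

1. *Every $\eta$ with $r(\eta)=r(\gamma)$ has a next arc $\eta'$, and $a(\eta')=a(\gamma')$. The time of $\eta'$ can be chosen to be $t_n(\eta)-k_n$, and then $(\eta')^{\rm in}=\eta^{\rm out}+\sigma$.*
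2. *Every $\eta'$ with $a(\eta')=a(\gamma')$ is the next arc after some $\eta$ with $r(\eta)=r(\gamma)$.*

*Proof.* The point $w=w^-(\gamma)=w^+(\gamma')$ has multiplier $1$. Let $\psi_n$ parametrize the rays that produce $\eta$. Fix $t\in\mathbb R$ and put $c=\eta^{\rm out}(t)-\gamma^{\rm out}(0)$.

Let $\delta>0$. We claim that for every large integer $T$, and then all large $n$,

$$\big|\xi_n\big(\psi_n(t_n(\eta)+t-j),\ \phi_n(t_n(\gamma)-j)\big)-c\big|\le2\delta\qquad(T\le j\le k_n-T). \tag{3.3}$$

For $j=T$ this holds with $\delta$ in place of $2\delta$, by (F1). Lemmas 3.1 and 3.2 extend it to the other $j$.

Take $j=k_n-T$. The second point in (3.3) tends to $\gamma'(T)$. So, for large $T$, the first accumulates only on non-fixed points. By (L1) there is an arc $\eta'$ whose time differs from $t_n(\eta)-k_n$ by a bounded, hence eventually constant, amount. Shift that time to $t_n(\eta)-k_n$. Then

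$$|\xi(\eta'(t+T),\gamma'(T))-c|\le2\delta\quad\text{for all large }T.$$

By (F1), $a(\eta')=a(\gamma')$. Since $\delta$ is arbitrary, $(\eta')^{\rm in}(t)-(\gamma')^{\rm in}(0)=c$, which is the required formula.

If $j$ and $k_n-j$ both tend to infinity, the second point in (3.3) tends to $w$, and so does the first. Hence no arc lies between $\eta$ and $\eta'$. This proves part 1. Part 2 is the same argument, with Lemma 3.2 applied forward from the attracting petal. ∎

## 4. Proof of Theorem A

Put $\gamma_0=R$, and let $\gamma_{i+1}$ be the next arc after $\gamma_i$ whenever there is one. Write $r_i=r(\gamma_i)$ and $a_i=a(\gamma_i)$. The direction $r_i$ is undefined only if $\gamma_i$ starts at a repelling point, and then $\gamma_i$ is the last arc.

Call two directions ***equivalent*** if an iterate of $P$ sends one to the other. Two attracting directions are equivalent exactly when their basins lie in the same cycle. By Lemma 3.3, whenever $\gamma_{i+1}$ and $\gamma_{j+1}$ exist,

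$$r_j=P^{\circ s}(r_i)\iff a_{j+1}=P^{\circ s}(a_{i+1}). \tag{4.1}$$

Suppose the $r_i$ are pairwise inequivalent. Then the sequence stops at some $\gamma_\ell$, and by (L2) it contains every arc. By (4.1), the directions $a_1,\dots,a_\ell$ are pairwise inequivalent. So Theorem A holds with $h=0$.

### 4.1. The first repetition

From now on suppose that $r_0,\dots,r_{\ell+c-1}$ are pairwise inequivalent and that $r_{\ell+c}=g(r_\ell)$, where $c\ge1$ and $g$ is an iterate of $P$. By (4.1), $a_1,\dots,a_{\ell+c}$ are pairwise inequivalent.

By (L3), $\gamma_\ell$ and $\gamma_{\ell+c}$ start at the same point $w=g(w)$. A heteroclinic raises the index of the starting point, so $\gamma_{\ell+1},\dots,\gamma_{\ell+c}$ are all loops at $w$. The map $g$ acts on the directions at $w$ as a rotation. Its order $k$ divides $q$.

**Lemma 4.1.** *The loops $\gamma_{\ell+1},\dots,\gamma_{\ell+c}$ have the same orientation.*

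*Proof.* Mark the directions at $w$ on the unit circle. For $\ell\le i<\ell+c$ and $0\le u<k$, draw the chord from $g^{\circ u}(r_i)$ to $g^{\circ u}(a_{i+1})$. The $2kc$ endpoints are distinct.

These chords do not cross. To see this, associate with each chord the segment, between the times of $\gamma_{i+1}$ and $\gamma_i$, of the corresponding image of $R_n$. Different chords give segments with disjoint interiors. By Lemma 3.1, for small $\varepsilon$ and large $n$, each segment contains a crosscut of $\mathbb D(w,\varepsilon)$ whose ends are close in angle to the ends of the chord. Disjoint crosscuts have unlinked ends.

By (F2), each loop $g^{\circ u}(\gamma_{i+1})$ determines an arc of the circle from $g^{\circ u}(a_{i+1})$ to the adjacent mark $g^{\circ u}(r_{i+1})$. The sense of this arc is determined by the orientation of the loop.

Since $r_{\ell+c}=g(r_\ell)$, the chords and circle arcs join up into a single oriented Jordan curve in the closed disk. Its interior lies on the inner side of each circle arc. So all the circle arcs have the same sense. ∎

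We assume that these loops are positive. The other case is symmetric.

**Lemma 4.2.** *For every $i>\ell$, the arc $\gamma_{i+c}$ exists and lies inside the positive loop $g(\gamma_i)$.*

*Proof.* The arcs $\gamma_{\ell+c}$ and $g(\gamma_\ell)$ are disjoint and have the same repelling direction. Suppose the outgoing curve of $g(\gamma_\ell)$ were the upper one. By (F2), $g(\gamma_\ell)$ would lie inside $\gamma_{\ell+c}$. Then $\ell\ge1$ and $g(a_\ell)=a_{\ell+c}$, which is impossible. So for $i=\ell$ we have

$$r_{i+c}=g(r_i),\quad\text{and}\quad\gamma_{i+c}^{\rm out}\text{ lies above }g(\gamma_i)^{\rm out}. \tag{4.2}$$

Assume (4.2) for some $i\ge\ell$. The arc $\gamma_{i+1}$ is a positive loop, by Lemma 4.1 or by an earlier step of the induction. By Lemma 3.3, $\gamma_{i+c+1}$ exists, has direction $g(a_{i+1})$, and its incoming curve lies above that of $g(\gamma_{i+1})$. By (F2) it is a positive loop inside $g(\gamma_{i+1})$, and (4.2) holds for $i+1$. ∎

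Put $h=kc$. Lemma 4.2 gives $a_{i+c}=g(a_i)$ for $i>\ell$. So two arcs $\gamma_i,\gamma_j$ with $i,j>\ell$ share a basin exactly when $i\equiv j\pmod h$, and these arcs occupy $c$ cycles of basins. By (L3), $g^{\circ k}$ is an iterate of $f$. Hence $\gamma_{i+h}$ lies inside $\gamma_i$.

### 4.2. There are no other arcs

We have $r_{i+h}=r_i$ for $i\ge\ell$. By Lemma 3.3 we can choose the times successively so that the differences $t_n(\gamma_i)-t_n(\gamma_{i+1})$ are $h$-periodic in $i\ge\ell$. Then

$$k_n:=t_n(\gamma_i)-t_n(\gamma_{i+h})$$

does not depend on $i\ge\ell$. Moreover $\gamma_{i+1}^{\rm in}=\gamma_i^{\rm out}+\sigma_i$, where the constants $\sigma_i$ are $h$-periodic.

By (F3) and Koebe's theorem, the curves $\gamma_i^{\rm in}$ have uniformly bounded vertical oscillation. Those in one basin also have disjoint neighborhoods of a fixed width. As they are nested upward, their heights tend to $+\infty$.

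By (F4), $\operatorname{diam}\gamma_i\to0$ and $\gamma_i^{\rm out}=\gamma_i^{\rm in}+b_i+o(1)$ uniformly, with $h$-periodic constants $b_i$. Let $\kappa$ be the sum of $b_i+\sigma_i$ over one period. Then, uniformly on $\mathbb R$,

$$\gamma_{i+h}^{\rm in}-\gamma_i^{\rm in}\to\kappa,\qquad\gamma_{i+h}^{\rm out}-\gamma_i^{\rm out}\to\kappa\qquad(i\to\infty). \tag{4.3}$$

Let $\gamma_*$ be the first arc that comes after all the $\gamma_i$, and let $t_n^*$ be its time. If there is no such arc, put $t_n^*=-\infty$.

Given $\delta\in(0,1)$, take $\varepsilon$ from Lemma 3.2 with $M=|\kappa|+1$. Choose $i$ so large that all later $\gamma_j$ lie in $\mathbb D(w,\varepsilon/2)$ and the error in (4.3) is less than $\delta$. By (F1) and Lemmas 3.1 and 3.2, there is a $T$ such that, for large $n$,

$$|\xi_n(\phi_n(t-k_n),\phi_n(t))-\kappa|\le2\delta\quad\text{for all integers }t\in[t_n^*+T,\ t_n(\gamma_i)-T]. \tag{4.4}$$

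Suppose $\gamma_*$ exists, and take $t=t_n^*+k_n$. Then $t-t_n^*\to\infty$. For every $j\ge\ell$ we also have

$$t_n(\gamma_j)-t=t_n(\gamma_{j+h})-t_n^*\to\infty .$$

So no arc has its time at bounded distance from $t$, and $\phi_n(t)$ accumulates only on fixed points. But $\phi_n(t-k_n)$ tends to the non-fixed point $\gamma_*(0)$. This makes the left side of (4.4) tend to infinity, a contradiction.

Thus the $\gamma_i$ are all the arcs, and $w=\zeta_\infty$ by Lemma 3.1. Theorem A follows, with $h^\#=c$. ∎

## 5. Proof of Theorem B

Either $|\lambda_n|>1$ or $\lambda_n=1$. In the first case put $\tau_n=2\pi\mathrm i/\operatorname{Log}\lambda_n$, so that $|\tau_n|\to\infty$ and $\operatorname{Im}\tau_n=2\pi\rho_n>0$. For fixed $n$ and $j\geq 1$, telescoping gives

$$\lim_{t\to-\infty}\xi_n(\phi_n(t-j),\phi_n(t))=-\sum_{u=1}^j\lambda_n^{-u}. \tag{5.1}$$

When $\lambda_n\ne1$, this equals $(\lambda_n^{-j}-1)/(\lambda_n-1)$.

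**Lemma 5.1.** *Suppose $\rho_n$ is bounded along a subsequence, and let $j_n$ be an integer nearest to $|\operatorname{Re}\tau_n|$. Let $\gamma$ be the last arc if $h=0$, and let $\gamma=\gamma_i$ with $i$ sufficiently large if $h\ge1$. Then there is an arc $\eta$ with $r(\eta)=r(\gamma)$ and $t_n(\gamma)-t_n(\eta)=j_n+O(1)$ along a further subsequence.*

*Proof.* One of the sequences $j_n\pm\tau_n$ is bounded along a subsequence, so $\lambda_n^{-j_n}=1+O(\lambda_n-1)$. Thus the limits (5.1) with $j=j_n$ are bounded in modulus by some $M-1$.

Take $\varepsilon$ from Lemma 3.2 with this $M$ and $\delta=1$. By Theorem A and Lemma 3.1, $\phi_n$ maps $(-\infty,t_n(\gamma)-T]$ into $\mathbb D(\zeta_\infty,\varepsilon)$ for some $T$. Apply Lemma 3.2 forward from very negative times. It gives

$$|\xi_n(\phi_n(t-j_n),\phi_n(t))|\le M+1\quad\text{for all integers }t\le t_n(\gamma)-T .$$

Take $t=t_n(\gamma)-T'$ with $T'$ large and fixed. Then $\phi_n(t-j_n)$ accumulates on non-fixed points, so (L1) gives an arc $\eta$ with the stated time. The bound holds for all large $T'$, so $r(\eta)=r(\gamma)$ by (F1). ∎

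If $h=0$, the conclusion of Lemma 5.1 is impossible, because $j_n\to\infty$ and no arc comes after $\gamma$. Hence $\rho_n\to+\infty$.

Now let $h\ge1$. By (4.4), the limits (5.1) with $j=k_n$ tend to $\kappa$. Since $k_n\to\infty$, this forces $\lambda_n\ne1$ for large $n$, and

$$\lambda_n^{-k_n}=1+(\kappa+o(1))\operatorname{Log}\lambda_n .$$

Taking logarithms, we find integers $e_n$ with

$$e_n\tau_n=k_n+\kappa+o(1).$$

Clearly $e_n\ne0$. So $\rho_n$ is bounded and $j_n=k_n/|e_n|+O(1)$.

The arcs after $\gamma_i$ with direction $r_i$ are the $\gamma_{i+uh}$, $u\ge1$, and their time lags are $uk_n$. Lemma 5.1, applied along any subsequence, therefore shows that $|e_n|=1$ for large $n$. Consequently

$$2\pi\rho_n\to|\operatorname{Im}\kappa|,\qquad k_n=|\operatorname{Re}\tau_n|+O(1). \tag{5.2}$$

By (4.3), $|\operatorname{Im}\kappa|$ is the limiting spacing of the loops in each Hawaiian earring. This number depends only on $f$ and $\mathscr L$, not on the subsequence chosen in §2.1. So the whole sequence $\rho_n$ converges, in both cases. ∎

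## 6. Proof of Theorem C

By Theorem A, $\mathscr L$ meets exactly $\ell+h^\#$ cycles of basins, where $\ell=N+m_0+\dots+m_N$. Each of these cycles contains a critical point of $P$. By (L3), the $N$ cycles with a heteroclinic contain at least two. Hence

$$N+\ell+h^\#\le d-1 .$$

This is (1.2), unless $h=0$ and $m_N\ge1$.

In that case the $m_N+1$ arcs $\gamma_{\ell-m_N},\dots,\gamma_\ell$ start at the parabolic point $w_N$. By §4 their repelling directions are pairwise inequivalent. The first return map to $w_N$ acts on directions by a rotation, so it has as many cycles of attracting directions as of repelling ones. There are therefore at least $m_N+1$ cycles of basins attached to the orbit of $w_N$. Only $m_N$ of them meet $\mathscr L$, and an unused one contains a further critical point. ∎

## 7. Proof of Theorem D

Fix a type satisfying (1.2), and put

$$h=h^\#,\qquad \nu=d-1,\qquad \ell=N+m_0+\dots+m_N,\qquad i_j=j+m_0+\dots+m_{j-1}.$$

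We want $\gamma_{i_1},\dots,\gamma_{i_N}$ to be the heteroclinics. If $\ell=h=0$, a constant sequence will do. Otherwise there are three cases:

$$\text{(I) } h=m_N=0,\qquad\text{(II) } h=0<m_N,\qquad\text{(III) } h\ge1 .$$

Let $A$ be a large integer, and let $n$ run through large multiples of $A$. Until §7.3, constants depend only on $d$ unless stated otherwise.

### 7.1. The polynomials

Put $b=\nu-N-\ell-\max\{h,\min\{1,m_N\}\}\ge0$. Define integers $x_j$ for $-\ell\le j\le\nu-\ell$ by

$$x_j=j\quad(-\ell\le j\le b),\qquad x_{b+j}=-i_j\quad(1\le j\le N),$$

together with

$$x_{b+N+1}=-\ell\ \text{ in case (II)},\qquad x_{b+N+j}=-\ell-j\quad(1\le j\le h)\ \text{ in case (III)}.$$

In all cases $x_{\nu-\ell}=x_{-\ell}-h$. Extend to $\mathbb Z$ by $x_{j+\nu}=x_j-h$. Consecutive $x_j$ are distinct.

Put $y_0=0$ and $y_j-y_{j-1}=A$, except that in case (II) we put $y_j-y_{j-1}=n$ for $j\equiv-\ell\pmod\nu$. Set

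$$c_j=nx_j+\mathrm iy_j,\qquad\omega_j=c_j-c_{j-1},\qquad\omega=c_\nu .$$

Then $|\omega_j|\ge n$. Also $|\omega|\ge n$, except in case (I), where $\omega=\mathrm i\nu A$.

Let $U$ be the part of the $Z$-plane to the left of the broken line through the $c_j$. It contains the negative real axis. In $\overline U/\omega\mathbb Z$, identify all the vertices. To each of the $\nu$ loops formed by the edges, attach a half-infinite flat cylinder.

After filling in the $d$ ends we obtain a sphere, since there are one vertex, $\nu$ edges and $\nu+1$ faces. The vertex has cone angle $2\pi\nu$. So $dZ$ has a zero of order $d-2$ there, and $d$ simple poles. Placing the vertex at $\infty$, we get $dZ=dz/p(z)$ for a polynomial $p$ of degree $d$.

The values of $p'$ at its zeros are $2\pi\mathrm i/\omega$ and $-2\pi\mathrm i/\omega_j$ for $1\le j\le\nu$. Define

$$P_n(z)=z+p(z).$$

Since $\operatorname{Im}\omega_j>\pi$, the $d-1$ multipliers $1-2\pi\mathrm i/\omega_j$ are attracting. Each of these fixed points attracts a critical point, so the Julia set is connected. All fixed rays land at the remaining fixed point, whose multiplier is $\lambda_n=1+2\pi\mathrm i/\omega$.

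Let $\chi:U\to\mathbb C$ be the quotient map. It satisfies $\chi'=p\circ\chi$. The coordinate $Z$ is well defined modulo the lattice $\Lambda=n\mathbb Z+\mathrm iA\mathbb Z$. It makes the sphere minus the zeros of $p$ a covering of $\mathbb C/\Lambda$, branched only at $\infty$. Hence:

- continuations of $\chi$ can reach $\infty$ only at points of $\Lambda$;
- two points with the same image differ by an element of $\Lambda$;
- the flat ball of radius $A/2$ about $\infty$ is a standard cone.

On this cone use the coordinate $u=(-\nu Z)^{-1/\nu}$, taken positive on the negative real axis near $c_0=0$. Normalize $z$ so that $z=\psi(u)=u+O(1/u)$. Then $p=\psi'(u)u^d$ is monic, and $P_n\in\mathscr C(d)$.

The map $\psi$ is univalent on $|u|>(\nu A/2)^{-1/\nu}$. By the area and distortion theorems, the $P_n$ form a bounded family, and $|\log\psi'|\le C$ on the flat ball of radius $A/4$. Also $P_n\to z+z^d$ as $A\to\infty$, uniformly in $n$.

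Put $L=\ell$ in cases (I) and (II), and $L=\ell+h+1$ in case (III). For $1\le i\le L$, follow the vertical line $\operatorname{Re}Z=-in$ up or down from the real axis.

- Call that side ***blocked*** if the line stays in $U$ until it hits a vertex, at a height $O(A)$ independent of $n$.
- Call it ***free*** if the line stays in $U$ for a distance tending to infinity with $n$, or first leaves $U$ through an edge at distance at least $n$ from its ends.

In the last event, $\chi$ continues across the edge to a half-plane covering the attached cylinder. The definition of the $x_j$ gives the following table.

| level $i$ | lower side | upper side |
|---|---|---|
| $i=i_j$ | blocked by $c_{-i}$ | blocked by $c_{b+j}$ |
| other $i\le\ell$ | blocked by $c_{-i}$ | free |
| $i>\ell$ | free, and never leaves $U$ | blocked |

### 7.2. Following the ray

Let $B$ be a large constant, with $A\gg B$. Put $I=[-Ln-A/8,-B]$ in case (I), and $I=[-Ln-n/2,-B]$ otherwise. For $x\in I$ put

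$$\varrho(x)=\tfrac12\max\{\min\{|x|,A\},\ \operatorname{dist}(x,n\mathbb Z)\}.$$

**Lemma 7.1.** *For $x\in I$, the map $\chi$ continues from the real axis to a univalent map on $\mathbb D(x,\varrho(x))$.*

*Proof.* Any lattice point in this disk is on the negative real axis, where $\chi$ is finite. So the continuation exists. It is injective if $2\varrho\le A$.

Suppose $2\varrho>A$ and $\chi(Z)=\chi(Z')$ with $Z\ne Z'$. The segment $[Z,Z']$ maps onto a closed orbit of the field $(Z'-Z)p$, which surrounds exactly one zero of $p$. By the residue theorem, $Z'-Z$ is a multiple of $\omega$ or of some $\omega_j$. Since $|Z'-Z|<n$, we are in case (I), and the orbit surrounds the repelling fixed point.

The orbit then lies in the half-cylinder $\{\operatorname{Re}Z<-\ell n\}/\omega\mathbb Z$, whose boundary consists of orbits of the same field and contains $\infty$. On that boundary $\operatorname{Re}Z\in n\mathbb Z$, so the image of our disk misses it. The image also contains $\chi(x)$, which is outside the half-cylinder. This is a contradiction. ∎

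Choose the branch of $\log\chi'$ on $U$ whose imaginary part tends to $0$ as $Z\to0$ along the negative axis.

**Lemma 7.2.** *For $x\in I$ we have $|\arg\chi'(x)|\le C\log(2+\varrho(x)/A)$.*

*Proof.* In each corner $U\cap\mathbb D(c_j,A/4)$ we have $\chi'=\psi'(u)u^d$, so $\arg\chi'$ has bounded oscillation there.

Each edge maps onto a Jordan curve through $\infty$. Close it up with an arc of a large circle and count winding numbers about the zeros of $p$. This shows that the net change of $\arg p$ along the edge is at most $4\pi d$ in absolute value. Hence $|\arg\chi'|\le C$ in the corner at $c_0$ and in the corners at all the blocking vertices, whose indices are bounded.

Every level has a blocked side. Consider the vertical segment from $-in$ to the blocking vertex, which has length $O(A)$. Outside the corner, $\chi$ is univalent on the disks of radius $A/4$ about its points, since all nearby lattice points lie on the segment itself. Koebe's theorem gives $|\chi''/\chi'|=O(1/A)$ there. Hence $|\arg\chi'(-in)|\le C$.

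On $I$ we have $|\chi''/\chi'|\le4/\varrho$ by Lemma 7.1. Integrate this bound from the nearest point of $[-A/4,0)\cup\{-n,\dots,-Ln\}$. ∎

**Lemma 7.3.** *If $B$ and then $A$ are large enough, part of the ray at angle $0$ has a continuous lift, $\phi_n=\chi\circ Z_n$, whose real part runs through $I$ up to a bounded distance from its ends. With $\varrho=\varrho(\operatorname{Re}Z_n(t))$,*

$$Z_n(t-1)=Z_n(t)-1+O(1/\varrho),\qquad|\operatorname{Im}Z_n(t)|\le C\log(2+\varrho/A).$$

*For fixed $A$, also $\operatorname{Re}Z_n(t)=t+O(\log n)$.*

*Proof.* Let $Z=x+\mathrm iy$ with $x\in I$ and $|y|\le\varrho(x)/4$. Near $Z$, Koebe's theorem gives $\chi^{(k)}/\chi'=O(\varrho^{1-k})$ for $k=2,3$. The equation $P_n(\chi(Z^*))=\chi(Z)$ reads $\chi(Z^*)+\chi'(Z^*)=\chi(Z)$. By Taylor's formula it has a unique solution near $Z-1$, and

$$Z-Z^*=1-\frac{\chi''}{2\chi'}(Z)+O(\varrho^{-2}).$$

So the function $Y=Z+\frac12\log\chi'(Z)$ satisfies

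$$Y(Z^*)=Y(Z)-1+O(\varrho^{-2}). \tag{7.1}$$

The ray of $z+z^d$ at angle $0$ is the positive real axis. Rays depend continuously on the polynomial at positive potentials [PZ1, Corollary 2.1]. So for fixed $B$ and large $A$, a fundamental segment of $R_n$ lifts to a curve near $-B-2$ with $|\operatorname{Im}Z|\le1$.

Extend this lift by $Z_n(t-1)=Z_n(t)^*$. The extension follows the ray, because the ray contains no critical point. Each step moves left by about $1$. The errors in (7.1) therefore add up to $O(1/B+L/A)$, and $\operatorname{Im}Y$ stays bounded.

Lemma 7.2 and Koebe's theorem now give the bound on $\operatorname{Im}Z_n$, with $C$ independent of $B$. For large $B$ this bound is below $\varrho/8$, so the construction continues throughout $I$.

Finally, $Y(Z_n(t))-t$ is bounded. For fixed $A$ we have $\log|\chi'|=O(\log n)$ along the lift, since $\int_Idx/\varrho=O(\log n)$. ∎

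In cases (I) and (II), the half-plane $\operatorname{Re}Z<-\ell n$ lies in $U$. Beyond $I$ the lift therefore continues for all time, moving left by about $1$ at each step. Here we use univalence on disks of radius $A/10$.

### 7.3. The limit

Fix $A\gg C$. Pass to a subsequence along which $p\to p_\infty$ and $\overline{R_n}\to\mathscr L$.

A bounded sequence $z_n$ accumulates only on zeros of $p_\infty$ if and only if its flat distance to $\infty$ tends to infinity. Indeed, a point that is not a zero is joined to $\infty$ by a path of finite flat length avoiding the zeros. Near a zero $w$, on the other hand, $|p(z)|\le C(|z-w|+o(1))$.

Along the lift over $I$, this flat distance is at least $\operatorname{dist}(\operatorname{Re}Z,n\mathbb Z)$. It is bounded where $\operatorname{Re}Z=-in+O(1)$, because level $i$ has a blocked side. Beyond $I$, in cases (I) and (II), it is at least $-\ell n-\operatorname{Re}Z$. Therefore the arcs $\gamma_1,\dots,\gamma_L$ correspond to the levels $1,\dots,L$, with

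$$t_n(\gamma_i)=-in+O(\log n). \tag{7.2}$$

In cases (I) and (II) there are no further arcs.

Fix a level $i$. Along a subsequence, the maps $Z\mapsto\chi(-in+Z)$ converge to a non-constant solution $\chi_\infty$ of $\chi_\infty'=p_\infty\circ\chi_\infty$. The translated lifts converge to a simple curve $Z_\infty$ with $\gamma_i=\chi_\infty\circ Z_\infty$. The real part of this curve runs from $-\infty$ to $+\infty$, and the curve meets the imaginary axis only at heights $O(C)$.

*Suppose both sides are blocked.* The vertical segment between the two blocking vertices gives an orbit of $\mathrm ip_\infty$ that tends to $\infty$ at both ends. Its closure $\Sigma$ is a Jordan curve containing no zero of $p_\infty$.

If $\operatorname{Re}Z\ne0$, then $\chi_\infty(Z)\notin\Sigma$. Otherwise Hurwitz's theorem would give elements of $\Lambda$ whose real parts tend to $\operatorname{Re}Z$, which is impossible. On the disk $\mathbb D(0,A/2)$ the map $\chi_\infty$ is univalent, so it sends the left and right halves to opposite sides of $\Sigma$. The two ends of $\gamma_i$ thus lie on opposite sides of $\Sigma$, and $\gamma_i$ is heteroclinic.

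*Suppose one side is free.* Then $\chi_\infty$ is defined on the half-plane on that side, and on the disks $\mathbb D(x,\frac12\max\{A,|x|\})$ for $x\in\mathbb R$. Let $W$ be the closed region on the free side of $Z_\infty$. As $Z\to\infty$ in $W$, the map $\chi_\infty$ is holomorphic and uniformly bounded on disks about $Z$ whose radii tend to infinity.

By Cauchy's estimate, $p_\infty(\chi_\infty(Z))\to0$. By connectedness, $\chi_\infty(Z)$ tends to a single zero of $p_\infty$. So $\gamma_i$ is homoclinic. By the argument principle, $\chi_\infty$ maps the interior of $W$ conformally onto $\Delta_{\gamma_i}$. The loop is positive if the upper side is free, and negative if the lower side is free.

With the table and Theorem A, this proves Theorem D in cases (I) and (II).

In case (III), let $\ell_*,h_*$ be the integers that Theorem A attaches to $\mathscr L$. It remains to show that $\ell_*=\ell$ and $h_*=h$. We have $\chi(Z-\omega)=\chi(Z)$ on $U$, and

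$$-(\ell+h+1)n-\omega=-(\ell+1)n-\mathrm i\nu A .$$

So, in the coordinate of level $\ell+1$, a point of $\gamma_{\ell+h+1}$ has a lift within $O(C)$ of $-\mathrm i\nu A$. This lift is in the interior of $W$. Hence $\gamma_{\ell+h+1}$ lies inside $\gamma_{\ell+1}$, which gives $\ell_*\le\ell$ and $1\le h_*\le h$.

Since $\tau_n=\omega+O(1)$, formulas (5.2) and (7.2) give

$$h_*n+O(\log n)=t_n(\gamma_{\ell+1})-t_n(\gamma_{\ell+1+h_*})=hn+O(1).$$

Thus $h_*=h$. If $\ell_*<\ell$, then $\gamma_\ell$ would belong to the earring of the negative loop $\gamma_{\ell+h}$. But $\gamma_\ell$ is heteroclinic or positive. So $\ell_*=\ell$, and $\mathscr L$ has the prescribed type. ∎
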